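\documentclass[aps,prl,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ma}[1]{\langle #1\rangle}
\newcommand{\sa}[1]{[\![ #1]\!]}
\newcommand{\cA}{\bm{\mathcal A}}
\newcommand{\cB}{\bm{\mathcal B}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\title{On the next-to-leading order gravitational dynamics of $N$ bodies to all even orders in spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the next-to-leading order spin(1)-spin(2) potential to all even orders in spin and to any number of bodies, with arbitrary spin directions and spin-induced multipoles. For Kerr black holes we fix all the curvature-squared couplings that enter at this order by matching to the static Teukolsky equation. The $N$-body Hamiltonian then sums to an algebraic function with no free coefficients. Its bilinear term reproduces the potential of arXiv:0712.2032, and the binding energy it gives for circular aligned-spin binaries terminates at fourth order in spin.
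\end{abstract}

\maketitle

In \cite{comment} Porto and Rothstein showed that their next-to-leading order (NLO) spin(1)-spin(2) potential \cite{eih}, supplemented by a subleading spin-orbit effect, is equivalent to the Hamiltonian of \cite{jan}. For binaries the quadratic-in-spin sector has since reached N$^3$LO \cite{n3lo}, and the NLO dynamics has been derived at fourth order in spin \cite{s4} and, for aligned black holes, at sixth order \cite{s6}. All orders in spin are known at leading order (LO) in the post-Newtonian (PN) expansion \cite{lo} and at first order in $G$ \cite{pm1}. At order $G^2$ there are two-body results to all orders in spin \cite{pm2}, but they depend on a choice of contact terms in the Compton amplitude, whose matching to black hole perturbation theory is pursued in \cite{bhpt}. For more than two bodies the NLO spin Hamiltonians known to us are the spin-orbit and spin(a)-spin(b) ones \cite{nbody}. The 1PN theory of extended bodies \cite{dsx} includes all mass multipoles, but the interaction between current multipoles only at LO. Here we obtain the NLO Hamiltonian at every even order in spin, for any number of bodies. The result for general bodies is Eqs.~(\ref{H}) and (\ref{W}). For black holes we determine the contact terms, Eq.~(\ref{Q}), and sum the series in closed form, Eqs.~(\ref{WK})--(\ref{AK}).\\

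We use the effective field theory (EFT) approach \cite{nrgr}, with $c=1$ and signature $(-+++)$. Let $\bm a=\bm S/m$. We work with power series in $a/r$, keeping all orders, and count $v^2\sim Gm/r\sim\epsilon^2$. Accelerations and precession rates are then of order $\epsilon^2$. The LO terms even in spin are of order $m\epsilon^2$, the LO odd terms $m\epsilon^3$, and the NLO even terms $m\epsilon^4$. For rapidly rotating compact bodies, the NLO term with $2n$ spins is of order $(2n+1)$PN. We compute the conservative dynamics through $\epsilon^4$. The NLO odd terms, which are of order $\epsilon^5$, are not treated.

Each body has a worldline $x^\mu(t)$ and an orthonormal frame $(u,\Lambda_1,\Lambda_2,\Lambda_3)$, with $a^\mu=S\Lambda_3^\mu/m$ and constant $m$ and $S$. We parallel transport the frame along the geodesic $X(s)=\exp_x(sa)$ and take
\begin{equation}\label{action}
L=m\ma{u_\mu\dot X^\mu}+S\sa{\Lambda_2\cdot D\Lambda_1/dt}+mQ .
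\end{equation}
The two brackets are linear functionals of power series in $s$. They vanish on odd powers, and
\begin{equation}
\ma{s^{2n}}=(-1)^nC_{2n},\qquad \sa{s^{2n}}=\frac{(-1)^nC_{2n+1}}{2n+1},\qquad C_0=C_1=1 .
\end{equation}
The $s^0$ terms are the pole-dipole Lagrangian with the covariant spin supplementary condition. As Eq.~(\ref{fields}) will show, the others give the body multipoles $mC_n(ia)^n$. These exhaust the couplings linear in curvature of a parity-invariant body whose only structure is its spin \cite{ls}. After field redefinitions, any other covariant action for such a body differs by terms at least quadratic in curvature. At order $\epsilon^4$ only quadratic terms without time derivatives contribute, and $Q$ stands for all of them. A Kerr black hole has $C_n=1$, that is,
\begin{equation}\label{kerrav}
\ma f=\frac{f(i)+f(-i)}2,\qquad \sa f=\frac1{2i}\int_{-i}^{i}f\,ds .
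\end{equation}
The idea of extending the worldline in the imaginary spin direction is due to \cite{sheet}, and an all-orders geodesic construction for Kerr was given in \cite{kim}. We have adapted it to general $C_n$.\\

Following \cite{ks} we write $ds^2=-e^{2\phi}(dt-\bm A\cdot d\bm x)^2+e^{-2\phi}\gamma_{ij}dx^idx^j$, with $\gamma_{ij}=\delta_{ij}+\sigma_{ij}$ and $\bm B=\nabla\times\bm A$. In our counting $\phi,\bm A\sim\epsilon^2$ and $\sigma\sim\epsilon^3$. In the tetrad $e^0=e^\phi(dt-\bm A\cdot d\bm x)$, $e^i=e^{-\phi}(dx^i+\frac12\sigma_{ij}dx^j)$, the connection acts as $DV^0=dV^0+\bm b\cdot\bm V$ and $D\bm V=d\bm V+\bm\omega\times\bm V+\bm bV^0$. To the accuracy we need,
\begin{equation}\label{conn}
\bm\omega=\tfrac12e^{4\phi}\bm B\,dt-\nabla\phi\times d\bm x+\tfrac12\nabla\times(\sigma\, d\bm x),\qquad
\bm b=(\nabla\phi+\partial_t\bm A)\,dt+\tfrac12\bm B\times d\bm x-\partial_t\phi\,d\bm x .
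\end{equation}
Write the body frame as a rotation followed by the boost to $u=(\gamma,\bm u)$, and let $\bm S=m\bm a$ be the spin before the boost. Then
\begin{align}
u_\mu dX^\mu&=-\gamma e^\phi(dX^0-\bm A\cdot d\bm X)+e^{-\phi}\bm u\cdot d\bm X,\nonumber\\
S\Lambda_2\cdot D\Lambda_1&=L_S\,dt+\frac{\bm S\cdot(\bm u\times d\bm u)}{1+\gamma}
+\bm\omega\cdot\Big(\gamma\bm S-\frac{\bm u\,(\bm u\cdot\bm S)}{1+\gamma}\Big)+\bm b\cdot(\bm S\times\bm u),\label{forms}
\end{align}
where $L_S$ is the usual kinetic term that gives $\{S^i,S^j\}=\epsilon^{ijk}S^k$.

We label bodies by $I,J$, and drop the label when only one is involved. Define $\bm v=\bm u/\gamma$, $\bm\eta=\dot{\bm x}-\bm v$, and the operators
\begin{equation}
\lambda=\bm a\cdot\nabla,\quad d=\bm v\cdot\nabla,\quad \mathsf M=\ma{e^{s\lambda}},\quad \mathsf N=\sa{e^{s\lambda}},\quad
\bm\ell=\mathsf N\,\bm a\times\nabla,\quad \mathsf C=\mathsf M+i\lambda\mathsf N=\sum_n\frac{C_n(i\lambda)^n}{n!}.
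\end{equation}
The static coupling in (\ref{action}) is $-m\ma\phi+\frac12m\sa{\bm a\cdot\bm B}$. The LO fields acting on body $I$ are therefore
\begin{equation}\label{fields}
\Psi\equiv\phi+i\chi=-\sum_{J\ne I}\mathsf C_J\frac{Gm_J}{|\bm x-\bm x_J|},\qquad
\bm A=2\sum_{J\ne I}\bm\ell_J\frac{Gm_J}{|\bm x-\bm x_J|},\qquad \bm B=2\nabla\chi .
\end{equation}
Their curvature is $\partial_i\partial_j\Psi$, so $Q$ is a real quadratic form in the second and higher derivatives of $\Psi$ at the body. From now on fields inside brackets are evaluated at $\bm x+s\bm a$, and a prime means $d/ds$. The LO equations of motion are
\begin{equation}\label{eom}
\bm\eta=0,\qquad \dot{\bm u}=\bm g\equiv-\ma{\nabla\phi}+\sa{\nabla\chi'},\qquad
\dot{\bm a}=\bm\tau\equiv\bm a\times\big(-\ma{s\nabla\phi}+\sa{(s\nabla\chi)'}\big).
\end{equation}
By (\ref{conn}), transport from $0$ to $s$ changes $\bm u$ by $\bm\beta$, rotates the frame by $-\bm\alpha$, and displaces the geodesic by $\bm\xi$, where at order $\epsilon^2$
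\begin{equation}\label{transport}
\bm\alpha+i\bm\beta=\bm a\times\int_0^s\nabla\Psi\,ds,\qquad \bm\xi=\int_0^s(\phi\,\bm a+\bm a\times\bm\alpha)\,ds .
\end{equation}

We now expand $L/m$, dropping total derivatives. Using (\ref{eom}) in a term of order $\epsilon^4$ amounts to a change of variables, with an error of order $\epsilon^5$ \cite{redef}. We can thus also drop terms of order $\epsilon^4$ that contain $\bm\eta$. Besides the free Lagrangian and $Q$ there are four contributions.

The first comes from inserting (\ref{transport}) in the field-independent part of (\ref{forms}). Since $2u\cdot\delta u=-\delta u^2$, it is
\begin{equation}\label{c1}
\ma{\bm\beta}\cdot\bm\eta+\ma{s\bm\beta}\cdot\dot{\bm a}-\ma{\bm\xi}\cdot\dot{\bm u}-\tfrac12\ma{\bm\beta^2}
+\sa{\bm\alpha}\cdot\dot{\bm a}-\sa{\bm\beta}\cdot(\bm a\times\dot{\bm u}).
\end{equation}
Higher corrections to the transport multiply $\bm\eta$, $\dot{\bm u}$, $\dot{\bm a}$ or another field, and are not needed.

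The second is the part of (\ref{forms}) linear in the fields, evaluated on the undisplaced geodesic. There $X^0=t+s\,\bm u\cdot\bm a$, and the spatial part of $a^\mu$ is $\bm a+\frac12\bm v(\bm v\cdot\bm a)$. Expanding in the time offset and integrating by parts moves the fields to $\bm x+s\tilde{\bm a}$ at time $t$, where $\tilde{\bm a}=\bm a-\frac12\bm v(\bm v\cdot\bm a)$. A tilde on an operator will denote this replacement. Setting $\dot{\bm X}=\bm v+\bm\eta+s\dot{\bm a}$, and integrating the $\partial_t\bm A$ term by parts, we find
\begin{equation}\label{c2}
L_{\rm lin}/m+\big(\ma{\bm A}-\sa{\bm\alpha'}\big)\cdot\bm\eta+\big(\ma{s\bm A}-\sa{s\bm\alpha'}\big)\cdot\dot{\bm a}-\sa{\bm A}\cdot(\bm a\times\dot{\bm u}),
\end{equation}
where
\begin{align}
L_{\rm lin}/m={}&\tilde{\mathsf M}\big\{-(1+\tfrac32v^2)\phi+\bm v\cdot\bm A\big\}
+\tilde{\mathsf N}\big\{\tfrac12(1+\tfrac32v^2)\,\bm a\cdot\bm B-\tfrac34(\bm v\cdot\bm a)(\bm v\cdot\bm B)\nonumber\\
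&-2\bm a\cdot(\nabla\phi\times\bm v)-(\bm a\times\bm v)\cdot(\bm v\cdot\nabla)\bm A+\tfrac12\bm a\cdot\nabla\times(\sigma\bm v)\big\}.
\end{align}

The third is quadratic in the fields, and is needed only in the static limit. It comes from the exponentials in (\ref{conn}) and (\ref{forms}), and from inserting (\ref{transport}) in the linear terms:
\begin{equation}\label{c3}
-\ma{\tfrac12\phi^2+\bm\xi\cdot\nabla\phi}+\sa{4\phi\chi'+(\bm a\times\bm\alpha)\cdot\nabla\chi+\bm\xi\cdot\nabla\chi'-\bm\alpha'\cdot\bm\beta}.
\end{equation}

The fourth is the bulk vertex $\int\phi\bm B^2/8\pi G$. Every other cubic vertex contains $\sigma$ or a time derivative, and is of higher order. Let $\rho_0$ and $\bm\Sigma$ be the static mass and spin densities. Including the sources we have $\bm B=2\nabla\chi-8\pi G\bm\Sigma$, $\nabla^2\chi=4\pi G\,\nabla\cdot\bm\Sigma$ and $\nabla^2\phi=4\pi G\rho_0$. The identity $(\nabla\chi)^2=\frac12\nabla^2\chi^2-\chi\nabla^2\chi$ then turns the vertex into $\int\{\rho_0\chi^2+2\bm\Sigma\cdot(\chi\nabla\phi-\phi\nabla\chi)\}$. We have used dimensional regularization, in which self-fields and the $\bm\Sigma^2$ term vanish and the one-loop integrals have no pole in three dimensions. The vertex thus adds to each $L/m$ the term
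\begin{equation}\label{c4}
\ma{\chi^2}+2\sa{\chi\phi'-\phi\chi'} .
\end{equation}

Next we compute the one-graviton exchange between two couplings $L_{\rm lin}$. With the identity $(\bm a\times\bm v)\,d=v^2\bm a\times\nabla-(\bm v\cdot\bm a)\,\bm v\times\nabla-\bm v\;\bm v\cdot(\bm a\times\nabla)$ we can write $L_{\rm lin}=-\rho\phi+\bm J\cdot\bm A+\frac12T^{ij}\sigma_{ij}$, where
\begin{equation}
\frac\rho m=(1+\tfrac32v^2)\tilde{\mathsf M}+2\bm v\cdot\bm\ell,\quad
\frac{\bm J}m=(\mathsf M+\bm v\cdot\bm\ell)\bm v+\tfrac12\tilde{\mathsf N}\big(\bm a+\tfrac12\bm v\times(\bm v\times\bm a)\big)\times\nabla,\quad
\frac{T^{ij}}m=\ell^{(i}v^{j)} .
\end{equation}
Let $\bm r=\bm x_1-\bm x_2=r\bm n$ and $\bm v_{12}=\bm v_1-\bm v_2$. In harmonic gauge the exchange is
\begin{equation}\label{exch}
G\big(\rho_1\rho_2-4\bm J_1\cdot\bm J_2+2T_1^{ij}T_2^{ij}-2T_1^{ii}T_2^{jj}\big)\Big(\frac1r+\frac12d_1d_2\,r\Big),
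\end{equation}
where $\nabla=\partial/\partial\bm r$, and $\nabla\to-\nabla$ in $\rho_2,\bm J_2,T_2$. The terms with explicit factors $\bm v\cdot\bm\ell$, together with those from $T^{ij}$, give at second order in velocity
\[
2(\bm v_{12}\cdot\bm\ell_1)(\bm v_{12}\cdot\bm\ell_2)+(\bm v_2\cdot\bm\ell_1)(\bm v_1\cdot\bm\ell_2)-(\bm v_1\cdot\bm v_2)\,\bm\ell_1\cdot\bm\ell_2 .
\]
We expand the products of triple products as Gram determinants, and use $\bm\ell_1\cdot\bm\ell_2=\mathsf N_1\mathsf N_2(\bm a_1\cdot\bm a_2\nabla^2-\lambda_1\lambda_2)$, $\nabla^2r^{-1}=0$ and $\nabla^2r=2/r$. Then (\ref{exch}) becomes
\[
U_{12}+2Gm_1m_2\,\bm v_{12}\cdot(\mathsf M_2\bm\ell_1+\mathsf M_1\bm\ell_2)\frac1r+\bm v_{12}\cdot\nabla Y_{12},
\]
with
\begin{align}
U_{12}&=Gm_1m_2\,\re\tilde{\mathsf C}_1\tilde{\mathsf C}_2\Big\{\frac{1+\frac32v_1^2+\frac32v_2^2-4\bm v_1\cdot\bm v_2}{r}+\frac12d_1d_2\,r\Big\},\label{U}\\
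Y_{12}&=Gm_1m_2\,\mathsf N_1\mathsf N_2\big\{(2\bm v_1-\bm v_2)\cdot\bm a_2\,\lambda_1+(\bm v_1-2\bm v_2)\cdot\bm a_1\,\lambda_2-2\,\bm a_1\cdot\bm a_2\,(d_1-d_2)\big\}\frac1r .\label{Y}
\end{align}
Adding (\ref{c1}), (\ref{c2}), (\ref{c3}) and (\ref{c4}), the $N$-body Lagrangian is
\begin{align}
L={}&\sum_I\Big\{m\bm u\cdot\dot{\bm x}-m\gamma+L_S+\frac{\bm S\cdot(\bm u\times\dot{\bm u})}{1+\gamma}\Big\}_I+\sum_{I<J}\big(U_{IJ}+\bm v_{IJ}\cdot\nabla Y_{IJ}\big)\nonumber\\
&+\sum_Im_I\big\{\bm v\cdot\cA+\bm k\cdot\bm\eta+\bm j\cdot\dot{\bm a}-\bm e\cdot\dot{\bm u}+w+Q\big\}_I ,\label{L}
\end{align}
where, in terms of the fields (\ref{fields}),
\begin{align}
\cA&=\ma{\bm A}-2\sa{\bm\alpha'},\qquad \cB=\ma{s\bm A}-2\sa{s\bm\alpha'},\qquad \bm h=\ma{\bm\beta}+\sa{\bm\alpha'},\nonumber\\
\bm k&=\cA+\bm h,\qquad \bm j=\cB+\ma{s\bm\beta}+\sa{(s\bm\alpha)'},\qquad \bm e=\ma{\bm\xi}+\sa{\bm A+\bm\beta}\times\bm a,\nonumber\\
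w&=\ma{\chi^2-\tfrac12\phi^2-\bm\xi\cdot\nabla\phi-\tfrac12\bm\beta^2}+\sa{\phi\chi'+2\chi\phi'+(\bm\xi\cdot\nabla\chi)'-\bm\alpha'\cdot\bm\beta}.\label{defs}
\end{align}
\\

Three steps bring (\ref{L}) to canonical form. First we pass to the Newton-Wigner position $\bm q$ through $\bm x=\bm q+\bm a\times\bm u/(1+\gamma)$. This removes the $\bm u\times\dot{\bm u}$ term and gives $\bm\eta=\dot{\bm q}-\bm v+\frac12\bm a\times\dot{\bm u}$ to our accuracy.

Second, we use (\ref{eom}) in the terms of order $\epsilon^4$. In particular $\bm v_{IJ}\cdot\nabla Y_{IJ}$ becomes $-\sum_K\bm g_K\cdot\partial Y_{IJ}/\partial\bm v_K$ up to a total derivative. From (\ref{fields}) and (\ref{Y}),
\[
\sum_{J\neq I}\partial Y_{IJ}/\partial\bm v_I=-m_I\big(\sa{\bm A}\times\bm a+\sa\chi\,\bm a\big)_I ,
\]
so this contribution cancels the $\sa{\bm A}$ term in $\bm e$.

Third, we define $\bm P=m(\bm u+\bm k)$, the coefficient of $\dot{\bm q}$. In terms of $\bm P$, the combination $-m\gamma-m\bm k\cdot\bm v$ equals $-\sqrt{m^2+P^2}+\frac12m\bm k^2$. The terms of order $\epsilon^3$ are $m\bm v\cdot(\cA-\frac12\bm a\times\bm g)$, the second piece coming from the shift of $\bm x$ in $U$, and they acquire $-m\bm k\cdot(\cA-\frac12\bm a\times\bm g)$. We arrive at
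\begin{equation}\label{H}
H=\sum_I\Big\{\sqrt{m^2+P^2}-\bm P\cdot\cA-mW\Big\}_I-\sum_{I<J}U_{IJ}+O(\epsilon^5),
\end{equation}
where $(\bm q,\bm P,\bm S)$ are canonical, all functions are evaluated at $\bm v=\bm P/m$ and $\bm x=\bm q+\frac12\bm a\times\bm v$, and
\begin{equation}\label{W}
W=w+\tfrac12\bm h^2+Q-\tfrac12\cA^2+\big(\bm k-\sa{\bm\beta}\big)\cdot(\bm a\times\bm g)+\bm j\cdot\bm\tau+\big(\sa\chi\bm a-\ma{\bm\xi}\big)\cdot\bm g .
\end{equation}
This holds for any $C_n$ and $Q$. Since $W$ is quadratic in the sums (\ref{fields}), it contains both the two-body and the three-body terms of order $G^2$. For structureless bodies $W=-\frac12\phi^2$, and (\ref{H}) is the Einstein-Infeld-Hoffmann Hamiltonian.\\

We now specialize to black holes, for which we must find $Q$. Place one of them at rest at the origin, in a weak stationary external field $\Psi$. Let $\Psi_*$ and $\bm F$ be the values of $\Psi$ and $\nabla\Psi$ at the complex point $i\bm a$. By (\ref{kerrav}) and (\ref{eom}),
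\begin{equation}\label{gt}
\bm g=-\re\bm F,\qquad \bm\tau=\bm a\times\im\bm F .
\end{equation}
The field $\Psi_T=\Psi-\Psi_*-(\bm x-i\bm a)\cdot\bm F$ has the same curvature as $\Psi$, so $Q[\Psi]=Q[\Psi_T]$, but it exerts neither force nor torque. Hence $Q$ is completely determined by stationary perturbations. At each order in spin $Q$ involves finitely many derivatives, so we may take $\Psi_T$ to be a harmonic polynomial.

A stationary vacuum field is described by $\gamma_{ij}$, with covariant derivative $\mathcal D$, and by the Ernst potential $\mathcal E$, where $\re\mathcal E=f\equiv-g_{00}$ and $\nabla\,\im\mathcal E=f^2\bm B$. For $\zeta=(\mathcal E-1)/(\mathcal E+1)$ the field equations state that $(1-|\zeta|^2)\mathcal D^2\zeta=-2\bar\zeta(\mathcal D\zeta)^2$, and that the Ricci tensor of $\gamma_{ij}$ is quadratic in $\mathcal D\zeta$ \cite{ernst}. Thus $\zeta=\phi+i\chi+\zeta^{(2)}+\dots$, where $\phi,\chi$ are the linear fields of all sources and $\zeta^{(2)}$ is harmonic in flat space. We call $\zeta_r$ the decaying part of $\zeta^{(2)}$ that is bilinear in $\Psi_T$ and $\mu\equiv Gm$.

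To compute $\zeta_r$ in the EFT, hold a pole-dipole probe at rest far from the body. Its Lagrangian is $-m_p\sqrt f+\frac12\bm S_p\cdot\nabla\,\im\mathcal E$, whose second-order part is
\[
m_p(\chi^2-\tfrac12\phi^2)+2\bm S_p\cdot\nabla(\phi\chi)-m_p\,\re\zeta^{(2)}+\bm S_p\cdot\nabla\,\im\zeta^{(2)} .
\]
The first two terms are exactly the probe's own term $m_pw_p$ in (\ref{L}). The $\zeta_r$ terms must therefore come from the black hole's part of (\ref{L}). For a body at rest $\bm\eta=-\bm u$, so that part is $m(w+Q-\bm h\cdot\bm u-\frac12\bm u^2)$, or $m(w+\frac12\bm h^2+Q)$ once $\bm u$ is eliminated. Let $\mathcal W$ be the symmetric real bilinear form associated with $w+\frac12\bm h^2+Q$, and $\Psi_p$ the field of the probe. Then
\begin{equation}\label{resp}
-m_p\,\re\zeta_r+\bm S_p\cdot\nabla\,\im\zeta_r=2m\,\mathcal W(\Psi_T,\Psi_p).
\end{equation}

We compare with the full theory through the gauge-invariant Weyl scalar $\psi_0$. The self-dual Weyl tensor of a stationary vacuum field is, up to a constant, the trace-free part of $f^{-1}(\mathcal D_i\mathcal D_j\mathcal E+\mathcal D_i\mathcal E\,\mathcal D_j\mathcal E/2f)$ \cite{perjes}. Contracting it with $Z^iZ^j/f$ gives $\bar\psi_0$, where $Z=(\mathsf l\cdot\partial_t)\bar{\mathsf m}-(\bar{\mathsf m}\cdot\partial_t)\mathsf l$ is built from the Kinnersley tetrad. Take Boyer-Lindquist coordinates, with $\varrho=r_{\rm BL}-\mu$ and $\Delta=\varrho^2+a^2-\mu^2$. The Kerr solution has
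\begin{gather}
\zeta=-\frac{\mu}{\varrho+ia\cos\theta},\qquad
\gamma_{ij}dx^idx^j=(\Delta-a^2\sin^2\theta)\Big(\frac{d\varrho^2}\Delta+d\theta^2\Big)+\Delta\sin^2\theta\,d\varphi^2,\nonumber\\
\kappa^i\partial_i\equiv-\frac{\sqrt2\,Z^i\partial_i}{f(1-\zeta)}
=\frac{\partial_\theta+ia\sin\theta\,\partial_\varrho-i\,(1/\sin\theta-a^2\sin\theta/\Delta)\,\partial_\varphi}{(1-|\zeta|^2)(\varrho-ia\cos\theta)} .
\end{gather}
Note that $\kappa^i\partial_i\zeta=0$, and that $\gamma_{ij}$ and $\kappa^i$ depend on $\mu$ only through $\mu^2$. Define $\tilde\varphi=\varphi+\vartheta$ with $\vartheta=a\int_\varrho^\infty d\varrho/\Delta$, and let $(\bm e_r,\bm e_\theta,\bm e_\varphi)$ be the spherical basis at the angles $(\theta,\tilde\varphi)$. Up to $O(\mu^2)$ the metric $\gamma_{ij}$ is flat, with Cartesian coordinates $\bm x=\varrho\,\bm e_r-\bm a\times\bm e_r$, and $\bm\kappa=\bm e_\theta-i\bm e_\varphi$. Also $\zeta=-\mu/|\bm x+i\bm a|$, as in (\ref{fields}). The perturbation of $\gamma_{ij}$ is $O(\mu)$ and multiplies the background $\zeta$, while $\psi_0$ is insensitive to first-order rotations of the tetrad. Therefore
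\begin{equation}\label{psi0}
\bar\psi_0=\text{const}\times\kappa^i\kappa^j\partial_i\partial_j\,\delta\zeta+O(\mu^2),
\end{equation}
where $\delta\zeta$ is the sum of a polynomial and $\zeta_r$.

In the full theory $\psi_0$ is a sum of modes $R_{ln}(\varrho)\,{}_2Y_{ln}(\theta,\varphi)$, with $|n|\le l$, which obey the static Teukolsky equation \cite{teuk}
\[
\Delta^{-2}\partial_\varrho(\Delta^3\partial_\varrho R_{ln})+\Big(\frac{a^2n^2+4ian\varrho}\Delta-(l-2)(l+3)\Big)R_{ln}=0 .
\]
The solution regular on the future horizon is familiar from the study of Love numbers \cite{love}. It is $\Delta^{-2}e^{-in\vartheta}$ times a Jacobi polynomial of degree $l+2$, and Rodrigues' formula puts it in the form
\begin{equation}
R_{ln}\;{}_2Y_{ln}(\theta,\varphi)={}_2Y_{ln}(\theta,\tilde\varphi)\;\partial_\varrho^{\,l+2}\big(\Delta^le^{-2in\vartheta}\big).
\end{equation}
Each coefficient in its expansion at large $\varrho$ is a polynomial in $a$ and $\mu^2$. The expansion in $\mu$ is thus unambiguous, and needs no continuation to $a>\mu$. Moreover
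\[
\Delta^le^{-2in\vartheta}=(\varrho-ia)^{l+n}(\varrho+ia)^{l-n}+O(\mu^2).
\]
So through first order in $\mu$, every regular mode is a polynomial in $\varrho$ at fixed $(\theta,\tilde\varphi)$. The same is true of the contribution to (\ref{psi0}) from the polynomial part of $\delta\zeta$. Since $\zeta_r$ decays, matching requires $\kappa^i\kappa^j\partial_i\partial_j\zeta_r=0$.

Now expand $\zeta_r$ in multipoles about $-i\bm a$. The monopole and dipole satisfy this condition, because $\bm\kappa^2=\bm\kappa\cdot(\bm x+i\bm a)=0$. If any multipole with $l\ge2$ were present, the lowest one would leave a nonzero harmonic of spin weight two at leading order in $1/\varrho$. Hence $\zeta_r$ is a monopole plus a dipole at $-i\bm a$. A probe couples to $c/|\bm x+i\bm a|$ as $\re\{\bar c\,\Psi_p(i\bm a)\}/G$, so the left side of (\ref{resp}) depends on $\Psi_p$ only through its value and gradient at $i\bm a$. Superposed probes can reproduce the Taylor coefficients of $\Psi_T$ to any order, and we conclude that $\mathcal W(\Psi_T,\Psi_T)=0$. In other words,
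\begin{equation}\label{match}
Q[\Psi]=-\big(w+\tfrac12\bm h^2\big)[\Psi_T].
\end{equation}
\\

To evaluate this, write $\bar\Psi=\phi-i\chi$ and $\bm\Gamma=\bm\alpha+i\bm\beta$, $\bar{\bm\Gamma}=\bm\alpha-i\bm\beta$, continued analytically in $s$. For a real series, (\ref{kerrav}) says that $\ma f=\re f(i)$ and $\sa{f'}=\im f(i)$. In particular $\bm h=\im\bm\Gamma(i)$. Integrating by parts in $s$, we get
\begin{align}
\ma{\chi^2-\tfrac12\phi^2}+\sa{\phi\chi'+2\chi\phi'}&=(\im\Psi_*)^2-\tfrac12(\re\Psi_*)^2+\tfrac14\int_{-i}^i\big(\bar\Psi(s)-\bar\Psi(-i)\big)\Psi'\,ds,\nonumber\\
\tfrac12\bm h^2-\tfrac12\ma{\bm\beta^2}-\sa{\bm\alpha'\cdot\bm\beta}&=-\tfrac14\int_{-i}^i\big(\bar{\bm\Gamma}(s)-\bar{\bm\Gamma}(-i)\big)\cdot\bm\Gamma'\,ds,\nonumber\\
-\ma{\bm\xi\cdot\nabla\phi}+\sa{(\bm\xi\cdot\nabla\chi)'}&=\ma{\bm\xi}\cdot\bm g+\sa\phi\,\bm a\cdot\im\bm F-\sa{\bm\alpha}\cdot\bm\tau .\label{three}
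\end{align}
The left sides add up to $w+\frac12\bm h^2$, and for $\Psi_T$ only the two integrals survive. With the notation $\bm V\circ\bm V'=(\bm a\cdot\bm V)(\bm a\cdot\bm V')-(\bm a\times\bm V)\cdot(\bm a\times\bm V')$, the curvature-squared couplings of a black hole are therefore
\begin{equation}\label{Q}
Q=-\frac14\int_{-i}^ids\int_{-i}^sd\bar s\;\big(\nabla\Psi(s)-\bm F\big)\circ\big(\nabla\bar\Psi(\bar s)-\bar{\bm F}\big)
=\tfrac13|\lambda^2\Psi|^2-\tfrac16a^2|\lambda\nabla\Psi|^2+O(a^5).
\end{equation}
For a general field, the sum of $Q$ and the two integrals in (\ref{three}) is $\frac12\bm F\circ\bar{\bm F}-\re\{\sa{(1-is)\nabla\Psi}\circ\bar{\bm F}\}$. Using $\sa{(1-is)\Psi'}=i\sa\Psi-i\Psi_*$ and (\ref{gt}), the second of these terms equals
\[
-\im(\Psi_*\,\bm a\cdot\bar{\bm F})-\sa\phi\,\bm a\cdot\im\bm F-\sa\chi\,\bm a\cdot\bm g-\sa{\bm\alpha'+s\bm\beta'}\cdot(\bm a\times\bm g)+\sa{\bm\beta'-s\bm\alpha'}\cdot\bm\tau .
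\]
Eq.~(\ref{kerrav}) also gives $\bm k-\sa{\bm\beta}=\cA+\sa{\bm\alpha'+s\bm\beta'}$ and $\bm j=\cB+\sa{\bm\alpha}-\sa{\bm\beta'-s\bm\alpha'}$. On substituting in (\ref{W}), all the brackets outside $\cA$ and $\cB$ cancel. For Kerr black holes the Hamiltonian is thus (\ref{H}) with
\begin{align}
W&=\tfrac12(\im\Psi_*)^2-(\re\Psi_*)^2+\tfrac12\big|\Psi_*-i\bm a\cdot\bm F\big|^2-\tfrac12(\cA-\bm a\times\bm g)^2+\bm\tau\cdot\big(\cB-\tfrac12\bm\tau\big),\label{WK}\\
U_{IJ}&=Gm_Im_J\,\re\Big\{\frac{1+\frac32v_I^2+\frac32v_J^2-\frac72\bm v_I\cdot\bm v_J}{\tilde R_{IJ}}-\frac{(\bm v_I\cdot\tilde{\bm R}_{IJ})(\bm v_J\cdot\tilde{\bm R}_{IJ})}{2\tilde R_{IJ}^3}\Big\}.
\end{align}
Here $\bm r_{IJ}=\bm x_I-\bm x_J$, $\bm R_{IJ}=\bm r_{IJ}+i(\bm a_I+\bm a_J)$ and $R_{IJ}=(\bm R_{IJ}\cdot\bm R_{IJ})^{1/2}$. The tilde again replaces each $\bm a$ by $\tilde{\bm a}$, the vectors $\bm g$ and $\bm\tau$ are given by (\ref{gt}), and
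\begin{align}
\Psi_{*I}&=-\sum_{J\ne I}\frac{Gm_J}{R_{IJ}},\qquad \bm F_I=\sum_{J\ne I}\frac{Gm_J\bm R_{IJ}}{R_{IJ}^3},\nonumber\\
\cA_I&=-2\sum_{J\ne I}Gm_J\,\re\big\{\bm K_0(\bm r_{IJ}+i\bm a_I,\bm a_J)+\bm K_0(\bm r_{IJ}+i\bm a_J,\bm a_I)\big\},\nonumber\\
\cB_I&=2\sum_{J\ne I}Gm_J\big\{\im\bm K_0(\bm r_{IJ}+i\bm a_I,\bm a_J)-\re\bm K_1(\bm r_{IJ}+i\bm a_J,\bm a_I)\big\},\nonumber\\
\bm K_n(\bm y,\bm a)&\equiv\bm a\times\bm y\;\sa{s^n|\bm y+s\bm a|^{-3}}=\frac{\bm a\times\bm y}{\bm y^2+a^2+y_+y_-}\Big(\frac{i^n}{y_+}+\frac{(-i)^n}{y_-}\Big),\qquad n=0,1,\label{AK}
\end{align}
with $y_\pm=((\bm y\pm i\bm a)^2)^{1/2}$. All these functions are algebraic. The spin series converge to them for $r_{IJ}>|\bm a_I|+|\bm a_J|$, because the Legendre series of $1/|\bm r+i\bm c|$ converges for real $\bm c$ with $|\bm c|<r$.\\

As an application, take two black holes on a circular orbit of frequency $\Omega$, with signed spins $a_1,a_2$ along the orbital angular momentum $L_{\rm orb}$. Let $r_I$ be the orbital radii, and set
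\[
M=m_1+m_2,\quad \nu=\frac{m_1m_2}{M^2},\quad a_0=a_1+a_2,\quad a_*=\frac{m_2a_1+m_1a_2}M,\quad R=\sqrt{r^2-a_0^2}.
\]
Then $\bm\tau=0$ and $\Psi_{*1}=-Gm_2/R$, and $\cA_1$ has the single component $-2Gm_2a_0/(rR)$ along $\bm v_1$. The free energy $\mathfrak M=E-\Omega L_{\rm orb}$ is the extremum of $H-\Omega\sum|\bm q\times\bm P|$. Eliminating the momenta cancels the term $(\cA-\bm a\times\bm g)^2$ in (\ref{WK}), and $M-\mathfrak M$ becomes the extremum over $r_1,r_2$ of
\[
\sum_I\frac{m_I\Omega^2r_I^2}2\Big(1+a_I\Omega+\frac{\Omega^2r_I^2}4\Big)+\frac{Gm_1m_2}R\Big(1-2a_0\Omega+\frac{\Omega^2}2(3r^2+r_1r_2)\Big)
+\sum_Im_I\Psi_{*I}^2\Big\{\frac12\Big(1-\frac{a_Ia_0}{R^2}\Big)^2-1\Big\}.
\]
Choose units with $GM=1$ and put $x=\Omega^{2/3}$. The terms of order $\epsilon^2$ and $\epsilon^3$ have the extremum $M\nu\{\frac12\varkappa a_0^2x^3+\frac32x\,\varkappa^{1/3}(1-2a_0\Omega)^{2/3}\}$, where $\varkappa=1+a_*\Omega-\nu(a_1-a_2)^2\Omega^2$ to our accuracy. The remaining terms can be evaluated on the LO orbit, $R=1/x$ and $m_1r_1=m_2r_2$. We find
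\begin{align}
\frac{M-\mathfrak M}{M\nu}={}&\frac32x+\frac{9+\nu}8x^2+\frac{a_*-4a_0}2x^{5/2}+\frac{a_0^2}2x^3+\frac{a_*a_0^2}2x^{9/2}\nonumber\\
&+\Big\{\frac{7-\nu}4a_0^2-a_*a_0-\frac{(a_*+2a_0)^2}6-\frac\nu2(a_1-a_2)^2\Big\}x^4+\Big\{\frac{1-3\nu}8a_0^4+\frac{a_*^2a_0^2}2\Big\}x^6 .\label{free}
\end{align}
We have not expanded in spin. Since $E=\mathfrak M-\Omega\,d\mathfrak M/d\Omega$, the NLO terms of $E(\Omega)$ vanish at sixth and every higher even order in spin, for any mass ratio. The LO terms were already known to terminate \cite{lo}.

Eq.~(\ref{free}) also tests the matching. Let $q=m_2/m_1$, $y=(Gm_1\Omega)^{2/3}$ and $\hat a=a_1/(Gm_1)$, and work at $S_2=0$ to first order in $q$. The inverse redshift $(\partial\mathfrak M/\partial m_2)^{-1}$ then contains $(\frac38-2q)\hat a^4y^6$, and the precession invariant $\Omega^{-1}\partial\mathfrak M/\partial S_2$ contains $(-\frac12+q)\hat a^3y^{9/2}$. Both agree with Eqs.~(35) and (36) of \cite{s6}. Without the couplings (\ref{Q}), the coefficient $-2$ would have been $-7/3$.\\

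Finally we return to the spin(1)-spin(2) sector, with generic orbits and spins. The part of $W_1$ bilinear in $\bm a_1$ and $\bm a_2$ is $G^2m_2^2(9\,\bm a_1\cdot\bm n\;\bm a_2\cdot\bm n-4\,\bm a_1\cdot\bm a_2)/r^4$. The Legendre transformation of (\ref{H}) adds $\frac12(\cA-\frac12\bm a\times\bm g)^2$ to $W$, whose bilinear part is $3G^2m_2^2(\bm a_1\times\bm n)\cdot(\bm a_2\times\bm n)/r^4$ for body 1. Expanding also in $\bm x-\bm q$, and now writing $\bm r=\bm q_1-\bm q_2$ and $\bm\ell_I=\bm a_I\times\nabla$, the NLO Lagrangian is
\begin{align}
L_{S_1S_2}={}&Gm_1m_2\Big\{\big(4\bm v_1\cdot\bm v_2-\tfrac32v_1^2-\tfrac32v_2^2\big)\lambda_1\lambda_2+\tfrac12\bm v_1\cdot\bm a_1\,d_1\lambda_2+\tfrac12\bm v_2\cdot\bm a_2\,d_2\lambda_1\nonumber\\
&\qquad-(\bm v_1\cdot\bm\ell_1)(\bm v_1\cdot\bm\ell_2)-(\bm v_2\cdot\bm\ell_1)(\bm v_2\cdot\bm\ell_2)+\tfrac74(\bm v_1\cdot\bm\ell_1)(\bm v_2\cdot\bm\ell_2)\Big\}\frac1r\nonumber\\
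&-\tfrac12Gm_1m_2\,d_1d_2\lambda_1\lambda_2\,r-\frac{G^2M}{r^4}\big(\bm S_1\cdot\bm S_2-6\,\bm S_1\cdot\bm n\;\bm S_2\cdot\bm n\big).
\end{align}
The NLO part of the potential in Eq.~(4) of \cite{comment} equals $-L_{S_1S_2}-d\mathcal G/dt$, with Newtonian accelerations in the time derivative, for the generator
\begin{equation}
\mathcal G=\frac G{r^2}\Big\{\tfrac32\big(\bm S_1\cdot\bm S_2\;\bm v_{12}\cdot\bm n-\bm S_2\cdot\bm v_1\;\bm S_1\cdot\bm n+\bm S_1\cdot\bm v_2\;\bm S_2\cdot\bm n\big)-\bm S_1\cdot\bm v_1\;\bm S_2\cdot\bm n+\bm S_2\cdot\bm v_2\;\bm S_1\cdot\bm n\Big\}.
\end{equation}
At order $G$ this follows on expanding the triple products. At order $G^2$ the accelerations change the coefficients $(1,-6)$ into $(\frac52,-\frac{17}2)$, as required. The potential of \cite{comment} is therefore canonically equivalent to the bilinear two-body term of (\ref{H}).

\begin{thebibliography}{99}
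\bibitem{comment} R. A. Porto and I. Z. Rothstein, arXiv:0712.2032.
\bibitem{eih} R. A. Porto and I. Z. Rothstein, Phys. Rev. Lett. {\bf 97}, 021101 (2006), gr-qc/0604099.
\bibitem{jan} J. Steinhoff, S. Hergt and G. Sch\"afer, Phys. Rev. D {\bf 77}, 081501 (2008), arXiv:0712.1716.
\bibitem{n3lo} J.-W. Kim, M. Levi and Z. Yin, arXiv:2209.09235; M. K. Mandal, P. Mastrolia, R. Patil and J. Steinhoff, arXiv:2210.09176.
\bibitem{s4} M. Levi and F. Teng, arXiv:2008.12280; M. Levi and Z. Yin, arXiv:2211.14018. For aligned spins see N. Siemonsen and J. Vines, arXiv:1909.07361.
\bibitem{s6} Y. F. Bautista, M. Khalil, M. Sergola, C. Kavanagh and J. Vines, arXiv:2408.01871.
\bibitem{lo} J. Vines and J. Steinhoff, arXiv:1606.08832; N. Siemonsen, J. Steinhoff and J. Vines, arXiv:1712.08603.
\bibitem{pm1} J. Vines, arXiv:1709.06016; M.-Z. Chung, Y.-t. Huang, J.-W. Kim and S. Lee, arXiv:2003.06600.
\bibitem{pm2} R. Aoude, K. Haddad and A. Helset, arXiv:2304.13740; G. Chen and T. Wang, arXiv:2406.09086; L. Bohnenblust, L. Cangemi, H. Johansson and P. Pichini, arXiv:2410.23271. See also L. Haiashi and G. Menezes, arXiv:2606.23450.
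\bibitem{bhpt} Y. F. Bautista, A. Guevara, C. Kavanagh and J. Vines, arXiv:2212.07965; N. E. J. Bjerrum-Bohr, G. Chen, K. Papadimos, N. Shah and C. Su, arXiv:2610.40101; Y. F. Bautista, M. Driesse, K. Haddad and G. U. Jakobsen, arXiv:2611.31377; D. Carmi, arXiv:2612.40902.
\bibitem{nbody} J. Hartung and J. Steinhoff, arXiv:1011.1179; L. Wimmer and H. Tagoshi, arXiv:2605.15160.
\bibitem{dsx} T. Damour, M. Soffel and C. Xu, Phys. Rev. D {\bf 45}, 1017 (1992); \'E. Racine and \'E. \'E. Flanagan, gr-qc/0404101.
\bibitem{nrgr} W. D. Goldberger and I. Z. Rothstein, hep-th/0409156; R. A. Porto, gr-qc/0511061.
\bibitem{ls} M. Levi and J. Steinhoff, arXiv:1501.04956.
\bibitem{sheet} A. Guevara, B. Maybee, A. Ochirov, D. O'Connell and J. Vines, arXiv:2012.11570.
\bibitem{kim} J.-H. Kim, arXiv:2602.19495.
\bibitem{ks} B. Kol and M. Smolkin, arXiv:0712.4116.
\bibitem{redef} T. Damour and G. Sch\"afer, J. Math. Phys. {\bf 32}, 127 (1991); M. Levi and J. Steinhoff, arXiv:1408.5762.
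\bibitem{ernst} F. J. Ernst, Phys. Rev. {\bf 167}, 1175 (1968); R. Geroch, J. Math. Phys. {\bf 12}, 918 (1971).
\bibitem{perjes} Z. Perj\'es, J. Math. Phys. {\bf 11}, 3383 (1970).
\bibitem{teuk} S. A. Teukolsky, Astrophys. J. {\bf 185}, 635 (1973).
\bibitem{love} A. Le Tiec, M. Casals and E. Franzin, arXiv:2010.15795; H. S. Chia, arXiv:2010.07300; P. Charalambous, S. Dubovsky and M. M. Ivanov, arXiv:2102.08917.
\end{thebibliography}

\end{document}
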